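# A short proof of generic regularity for nonlocal minimal surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipierro, Fernández-Real and Valdinoci proved that, after an arbitrarily small perturbation of the exterior datum, the minimizer of the fractional perimeter is unique and its regularity improves by one dimension. We give a short proof that uses only the basic regularity theory for a single minimizer. The main new step is a pigeonhole argument on the compact space of singular cones. It removes the need for the strict maximum principle at singular points, for blow-ups with moving centres, and for Reifenberg-type lemmas. The proof also applies to every measurable datum and every bounded convex domain.

## 1. Introduction

Fix $s\in(0,1)$. For a bounded open set $\Omega\subset\mathbb R^n$, put
$$I(A,B)=\iint_{A\times B}\frac{dx\,dy}{|x-y|^{n+s}},\qquad P(E,\Omega)=I(E\cap\Omega,E^c)+I(E\setminus\Omega,\Omega\setminus E).$$
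A set $E$ is a *minimizer in $\Omega$ with datum* $G=E\setminus\Omega$ if $P(E,\Omega)$ is finite and least among sets with that datum.

Inclusions between minimizers, data and cones are understood up to null sets, and $A\subsetneq B$ means that $A\subset B$ and $|B\setminus A|>0$. The boundary $\partial E$ consists of the points whose every neighbourhood meets both $E$ and $E^c$ in positive measure. We write $\operatorname{Sing}E$ for the set of points of $\partial E\cap\Omega$ near which $\partial E$ is not a $C^\infty$ hypersurface. Sets converge in $L^1_{\rm loc}$. This topology is given by the metric $\gamma(E\triangle F)$, where $\gamma$ is a Gaussian measure. Dimension means Hausdorff dimension.

Let $\mathcal C_n$ be the set of cones in $\mathbb R^n$ that minimize in every ball and are singular at the origin. Let $n_s^*$ be the largest $n$ with $\mathcal C_n=\varnothing$. Then $n_s^*\ge2$ by [SV]. Singular minimizing cones are exhibited in the recent preprints [NP, Pa, dPW]. Throughout,
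$$m:=n-n_s^*-1 .$$
For $m\ge0$, every minimizer satisfies $\dim\operatorname{Sing}E\le m$ by [CRS].

**Theorem A.** *Let $\Omega$ be bounded and open. Let $(G_t)$ be a strictly increasing family of data, indexed by a subset of $\mathbb R$, each admitting a competitor of finite perimeter. Then $G_t$ has a unique minimizer for all but countably many $t$.*

**Theorem B.** *Let $m\ge0$, let $\Omega$ be a bounded convex domain, let $G\subset\Omega^c$ be measurable, and let $\varepsilon>0$. There is a datum $G'$ with $\gamma(G\triangle G')<\varepsilon$ whose minimizer $E$ is unique and satisfies*
$$\operatorname{Sing}E=\varnothing\ \text{ if } m=0,\qquad \dim\operatorname{Sing}E\le m-1\ \text{ if } m\ge1. \tag{1}$$

### Previous work

Theorem A is [DFV, Theorem 1.1]. Theorem B is [DFV, Theorems 1.2 and 1.5] when $\Omega=B_1$ and $\partial(G\cup B_1)$ has locally finite Minkowski content. It is a nonlocal counterpart of results of Hardt–Simon [HS] and Chodosh–Mantoulidis–Schulze [CMS].

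To my knowledge, the proof in [DFV] is the only previous one. It follows the scheme of [FRS, FY]. Besides the basic theory, it uses:

1. the strict maximum principle for minimizers touching at a singular point [DSV], which rests on a Harnack inequality on nonlocal minimal surfaces;
2. the smoothness of nonlocal minimal graphs in all dimensions [CC];
3. blow-ups with moving centres and converging densities, after the discontinuity times of the family have been discarded;
4. three measure-theoretic results [FRS, Lemma 7.1, Proposition 7.3, Corollary 7.8].

### What is new

Our proof uses none of 1–4. Its core consists of two short statements.

* A singular cone is monotone in at most $m$ independent directions (Proposition 4). Dimension reduction brings this down to cones that are smooth away from the vertex. For those, one derivative of the equation at one smooth point suffices.
* The union of the singular sets of any totally ordered family of minimizers has dimension at most $m$ (Proposition 5). The proof in [DFV] must show that two nested singular cones coincide. We instead cover $\mathcal C_n$ by finitely many small neighbourhoods and compare only sets in the same neighbourhood. The number of neighbourhoods drops out of the dimension count.

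From [DFV] we keep the overall plan of perturbing monotonically, separating and slicing. We also keep their comparison principle, their disjointness argument for uniqueness, and their use of homotheties. These are reproved in §3.

Sections 3–6 contain the whole proof of Theorems A and B. Section 7 recovers the refined statement [DFV, Theorem 3.14] as well.

## 2. Standard facts

A datum that admits a competitor of finite perimeter has a minimizer, by the direct method. For Lipschitz domains, and hence for convex ones, this covers every datum [CRS, Theorem 3.2]. Minimality is preserved by similarities and by restriction to open subsets.

We use the following facts from [CRS]. The passage from $C^{1,\alpha}$ to $C^\infty$ regularity is in [BFV].

**(F1) Compactness.** The set $\mathcal C_n$ is compact. Indeed, minimizers are locally precompact, their limits are minimizers, and limits of singular points are singular [CRS, Theorems 3.3, 4.1, 6.1 and Corollary 4.4].

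**(F2) Blow-ups.** If $E$ is a minimizer and $x\in\operatorname{Sing}E$, then every sequence $r_k\to0^+$ has a subsequence along which $(E-x)/r_k$ converges to an element of $\mathcal C_n$ [CRS, Theorems 9.2 and 6.1].

**(F3) Dimension reduction.** If $C\in\mathcal C_n$ is singular at $p\neq0$, then for some $\lambda_k\to\infty$ the sets $\lambda_k(C-p)$ converge to $C'\times\mathbb Rp$, where $C'\subset p^\perp$ belongs to $\mathcal C_{n-1}$. Conversely, $C'\in\mathcal C_{n-1}$ implies $C'\times\mathbb R\in\mathcal C_n$ [CRS, Theorems 10.3 and 10.1]. In particular, $\mathcal C_n=\varnothing$ for all $n\le n_s^*$.

**(F4) The equation.** At every interior regular boundary point $x$ of a minimizer $E$,
$$\mathrm{p.v.}\int_{\mathbb R^n}\frac{\chi_E(y)-\chi_{E^c}(y)}{|x-y|^{n+s}}\,dy=0 .$$
This is [CRS, Theorem 5.1], applied to $E$ and to $E^c$.

## 3. Comparison, uniqueness and separation

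**Lemma 1.** *If $E,F$ are minimizers in $\Omega$ and $E\setminus\Omega\subsetneq F\setminus\Omega$, then $E\subset F$.*

*Proof.* Write $P=P(\cdot,\Omega)$. Since $E\setminus F\subset\Omega$, expanding the integrals gives
$$P(E)+P(F)-P(E\cap F)-P(E\cup F)=2I(E\setminus F,F\setminus E).$$
The left side is at most $0$, because $E\cap F$ competes with $E$ and $E\cup F$ competes with $F$. As $|F\setminus E|>0$, we get $|E\setminus F|=0$. ∎

*Proof of Theorem A.* Whenever $G_t$ has two distinct minimizers $E_t,E_t'$, put $\Delta_t=E_t\triangle E'_t$. This is a subset of $\Omega$ of positive measure. For two such parameters $\tau<t$, Lemma 1 gives $\Delta_\tau\subset E_t\cap E_t'$, so $|\Delta_\tau\cap\Delta_t|=0$. There can be only countably many such sets. ∎

Now let $\Omega$ be convex. Call a family $(A_t)_{0<t<1}$ of sets containing $\Omega$ *expanding* if there is $c>0$ such that
$$T(A_\tau)\subsetneq A_t$$
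whenever $\tau<t$ and $T(z)=a+\lambda(z-a)$ with $a\in\Omega$ and $1\le\lambda\le1+c(t-\tau)$. Taking $\lambda=1$ shows that the data $A_t\setminus\Omega$ are strictly increasing.

Put $\Omega_\eta=\{x:\operatorname{dist}(x,\Omega^c)>\eta\}$.

**Lemma 2.** *Let $(A_t)$ be expanding, and let $E_t$ be a minimizer with datum $A_t\setminus\Omega$. If $\tau<t$, $x\in\partial E_\tau\cap\Omega_\eta$ and $y\in\partial E_t$, then $|x-y|\ge c\eta(t-\tau)$.*

*Proof.* Take $T$ as above with $\lambda=1+c(t-\tau)$. By convexity $T(\Omega)\supset\Omega$, so $T(E_\tau)$ is a minimizer in $\Omega$. Its datum is contained in $T(A_\tau)\setminus\Omega\subsetneq A_t\setminus\Omega$. By Lemma 1, $T(E_\tau)\subset E_t$.

Let $z\in\Omega_\eta$ be a point of density one of $E_\tau$. Then $T(z)=z+c(t-\tau)(z-a)$ is a point of density one of $E_t$ for every $a\in B_\eta(z)$. Hence $B_{c\eta(t-\tau)}(z)\subset E_t$, and this ball does not contain $y$. Such points $z$ accumulate at $x$, which gives the claim. ∎

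## 4. Monotone directions of a singular cone

The idea of differentiating the equation on a cone goes back to De Giorgi. It was used for nonlocal conical graphs in [FV], and tangential derivatives of the nonlocal mean curvature are computed in [CFSW]. We give a direct proof of the form we need.

**Lemma 3.** *Let $E$ be a minimizer near a regular point $p\in\partial E$, and let $e$ be tangent to $\partial E$ at $p$. If $\partial_e\chi_E\ge0$ in $\mathcal D'(\mathbb R^n)$, then $\partial_e\chi_E=0$.*

*Proof.* Fix a radial $\varphi\in C_c^\infty(B_1)$ with $\varphi\ge0$ and $\int\varphi=1$. Put $\varphi_r=r^{-n}\varphi(\cdot/r)$, $u=\chi_E-\chi_{E^c}$ and $u_r=u*\varphi_r$. By scaling, there is $\kappa>0$ with
$$\int_0^\infty\varphi_r(z)\,\frac{dr}{r^{1+s}}=\frac{\kappa}{|z|^{n+s}}.$$
Thus (F4) reads
$$\int_0^\infty u_r(x)\,\frac{dr}{r^{1+s}}=0\qquad\text{for }x\in\partial E\text{ near }p. \tag{2}$$
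To justify Fubini's theorem here, subtract from $u$ the corresponding function of the tangent half-space at $x$. That function has mean zero on spheres centred at $x$, and the difference is absolutely integrable against $|x-y|^{-n-s}$.

Choose coordinates in which $p=0$ and, near $0$, $E=\{x_n>f(x')\}$ with $\nabla f(0)=0$. Put $g(x',r)=u_r(x',f(x'))$. For small $|x'|$ and $r$, evenness of $\varphi$ in $z_n$ gives
$$g(x',r)=-2\int_{|z'|<1}\int_0^{q}\varphi(z',z_n)\,dz_n\,dz',$$
where
$$q=\frac{f(x'+rz')-f(x')}{r}=\int_0^1z'\cdot\nabla f(x'+\theta rz')\,d\theta .$$
So $g$ is smooth up to $r=0$. At $r=0$ the inner integral is odd in $z'$, so $g(x',0)\equiv0$. Hence $\nabla_{x'}g=O(r)$ for small $r$. Since also $|\nabla u_r|\le\|\nabla\varphi\|_{L^1}/r$, we have $\nabla_{x'}g=O(\min\{r,1\})$, uniformly for small $x'$.

This bound is integrable against $r^{-1-s}\,dr$, so we may differentiate (2) along $\partial E$ at $p$ in the direction $e$. The distribution $\mu=\partial_eu$ is a nonnegative measure, and Tonelli's theorem gives
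$$0=\int_0^\infty(\mu*\varphi_r)(p)\,\frac{dr}{r^{1+s}}=\kappa\int\frac{d\mu(y)}{|p-y|^{n+s}} .$$
Therefore $\mu=0$. ∎

For $C\in\mathcal C_n$, let
$$L_C=\operatorname{span}\{v\in\mathbb R^n: C+v\subset C\}.$$

**Proposition 4.** *Every $C\in\mathcal C_n$ satisfies $\dim L_C\le n-n_s^*-1$.*

*Proof.* We use induction on $n$, as in Federer's dimension reduction. For $n\le n_s^*$ there is nothing to prove. Let $n>n^*_s$.

Suppose first that $C$ is singular at some $p\ne0$, and take $C'$ from (F3). The inclusion $C+v\subset C$ passes to the translates $C-\lambda_kp=\lambda_k(C-p)$, and then to their limit $C'\times\mathbb Rp$. So the orthogonal projection onto $p^\perp$ maps $L_C$ into $L_{C'}$. Hence $\dim L_C\le1+\dim L_{C'}\le n-n_s^*-1$.

Suppose now that $\partial C\setminus\{0\}$ is smooth, with inner unit normal $\nu$. We show that $L_C=\{0\}$. For every vector $e$, the divergence theorem gives
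$$\partial_e\chi_C=(\nu\cdot e)\,\mathcal H^{n-1}|_{\partial C},$$
with no contribution from the vertex since $n\ge2$. As $\nu$ is $0$-homogeneous, the minimum
$$\psi(e)=\min_{\partial C\setminus\{0\}}\nu\cdot e$$
is attained and is continuous in $e$.

Assume that $C+v\subset C$ for some $v\ne0$. By scaling, $C+hv\subset C$ for all $h>0$, so $\nu\cdot v\ge0$. Thus $\psi(v)\ge0\ge\psi(-v)$. Since $\mathbb R^n\setminus\{0\}$ is connected, $\psi(e)=0$ for some $e\neq0$.

This says that $\partial_e\chi_C\ge0$ and that $e$ is tangent to $\partial C$ at a regular point. Lemma 3 gives $C+e=C$. Then $e$, like the origin, is a singular point, which is a contradiction. ∎

## 5. The singular set of an ordered family

**Proposition 5.** *Let $m\ge0$, and let $\mathcal F$ be a family of minimizers in $\Omega$ that is totally ordered by inclusion. Then $S=\bigcup_{E\in\mathcal F}\operatorname{Sing}E$ has dimension at most $m$.*

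*Proof.* For each $x\in S$, choose $E^x\in\mathcal F$ singular at $x$, and put $E^x_r=(E^x-x)/r$. Any two distinct points of $S$ can be named $x,y$ so that $E^x\subset E^y$. Then
$$E^x_r+v\subset E^y_r,\qquad\text{where } r=|x-y|,\quad v=\frac{x-y}{|x-y|}. \tag{3}$$

*Step 1: finitely many neighbourhoods.* For $C\in\mathcal C_n$, let $\pi_C$ be the orthogonal projection onto $L_C$. In the space of measurable sets, $C$ has an open neighbourhood $U_C$ such that
$$E,F\in U_C,\quad |v|=1,\quad E+v\subset F\quad\Longrightarrow\quad|\pi_Cv|\ge\tfrac12 . \tag{4}$$
Otherwise, passing to a limit would give a unit vector $v$ with $C+v\subset C$ and $|\pi_Cv|\le\frac12$. This is impossible, since such a $v$ lies in $L_C$.

By (F1), finitely many of these neighbourhoods $U_1,\dots,U_N$ cover $\mathcal C_n$. The corresponding projections $\pi_1,\dots,\pi_N$ have rank at most $m$ by Proposition 4.

*Step 2: labels.* Now fix $\rho\in(0,\frac12)$. Say that $x\in S$ *has label $i$ at scale $r$* if
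$$E^x_{\theta r}\in U_i\qquad\text{for all }\theta\in[\rho,1].$$
We claim that every $x\in S$ has a label at every sufficiently small scale. The label may depend on the scale.

Suppose that $x$ has no label at the scales $r_k\to0$. By (F2) we may assume that $E^x_{r_k}\to C\in\mathcal C_n$, and $C\in U_i$ for some $i$. Since $C$ is a cone, for $\theta\in[\rho,1]$ and $R>0$ we have
$$|(E^x_{\theta r_k}\triangle C)\cap B_R|\le\rho^{-n}\,|(E^x_{r_k}\triangle C)\cap B_R|\longrightarrow0 .$$
The convergence is uniform in $\theta$. So $x$ has label $i$ at scale $r_k$ for large $k$, a contradiction.

Therefore $S=\bigcup_{j\ge1}S_j$, where $S_j$ is the set of points that have a label at every scale $r\le1/j$.

*Step 3: counting.* Let $X\subset S_j$ with $\operatorname{diam}X\le r\le1/j$. Let $Y\subset X$ have mutual distances at least $\rho r$.

Suppose that distinct $x,y\in Y$ both have label $i$ at scale $r$. Since $|x-y|\in[\rho r,r]$, both $E^x_{|x-y|}$ and $E^y_{|x-y|}$ lie in $U_i$. By (3) and (4),
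$$|\pi_ix-\pi_iy|\ge\tfrac12|x-y|\ge\tfrac12\rho r .$$
The set $\pi_i(X)$ lies in a closed ball of radius $r$ in a space of dimension at most $m$. Comparing volumes, at most $(5/\rho)^m$ points of $Y$ have label $i$. Hence
$$\#Y\le M:=N(5/\rho)^m .$$

Taking $Y$ maximal, we see that $X$ is a union of at most $M$ sets of diameter at most $2\rho r$. These are again subsets of $S_j$, so we can iterate, as in the usual stratification argument (see [W]). For every $k$, the set $X$ is a union of at most $M^k$ sets of diameter at most $(2\rho)^kr$. Since $S$ is a countable union of such sets $X$,
$$\dim S\le\frac{\log N+m\log(5/\rho)}{\log\big(1/(2\rho)\big)} .$$
The number $N$ was fixed before $\rho$. Letting $\rho\to0$ gives $\dim S\le m$. ∎

## 6. Proof of Theorem B

**Theorem C.** *Let $m\ge0$, let $\Omega$ be a bounded convex domain, and let $(A_t)$ be expanding. For almost every $t$, the minimizer with datum $A_t\setminus\Omega$ is unique and satisfies (1).*

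*Proof.* Uniqueness follows from Theorem A. Choose a minimizer $E_t$ for every $t$. By Lemma 1 these sets are totally ordered, so $S=\bigcup_t\operatorname{Sing}E_t$ has dimension at most $m$ by Proposition 5. We conclude with Eilenberg's slicing argument.

Fix $d>m$ and $\eta>0$. Given $\delta>0$, cover $S\cap\Omega_\eta$ by countably many sets $X_i\subset\Omega_\eta$ with $\sum_i(\operatorname{diam}X_i)^d<\delta$. By Lemma 2, $X_i$ meets $\partial E_t$ only for $t$ in an interval $J_i$ of length at most $\operatorname{diam}X_i/(c\eta)$.

If $m=0$, take $d=1$. The parameters $t$ with $\operatorname{Sing}E_t\cap\Omega_\eta\ne\varnothing$ lie in $\bigcup_iJ_i$, which has measure at most $\delta/(c\eta)$. As $\delta$ is arbitrary, they form a null set.

If $m\ge1$, the function
$$h_\delta(t)=\sum_{i:\ t\in J_i}(\operatorname{diam}X_i)^{d-1}$$
has integral at most $\delta/(c\eta)$. So $h_\delta\to0$ almost everywhere along some sequence $\delta\to0$. The sets $X_i$ with $t\in J_i$ cover $\operatorname{Sing}E_t\cap\Omega_\eta$. Hence $\mathcal H^{d-1}(\operatorname{Sing}E_t\cap\Omega_\eta)=0$ for almost every $t$.

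Finally, let $\eta\downarrow0$ and, in the second case, $d\downarrow m$, both along sequences. ∎

*Proof of Theorem B.* Choose a compact $K\subset G$ with $\gamma(G\setminus K)<\varepsilon$. Put
$$A=\overline\Omega\cup K,\qquad A_t=\{x:\operatorname{dist}(x,A)<t\}.$$
A homothety with centre in $\Omega$ and ratio $\lambda\ge1$ moves each point of $A_\tau$ by at most $(\lambda-1)(1+\operatorname{diam}A)$. With $c=1/(2+2\operatorname{diam}A)$, we therefore have
$$T(A_\tau)\subset A_{(\tau+t)/2}\subsetneq A_t .$$
So $(A_t)$ is expanding.

As $t\downarrow0$, the data $A_t\setminus\Omega$ decrease to $K\cup\partial\Omega$, and $|\partial\Omega|=0$. Thus $\gamma\big(G\triangle(A_t\setminus\Omega)\big)<\varepsilon$ for all small $t$. Choose such a $t$ outside the null set of Theorem C, and take $G'=A_t\setminus\Omega$. ∎

## 7. The refined statement

Theorem 3.14 of [DFV] concerns $\Omega=B_1$ and the particular family
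$$A_t=\bigcup_{0\le q\le t}D_q,\qquad D_q=(1+q)(G\cup B_1)+qB_1,$$
assumed to be strictly increasing. It asserts (1) for almost every $t$, and for all but countably many $t$ when $m=0$.

A homothety with centre in $B_1$ and ratio $\lambda\ge1$ maps $D_q$ into $D_{q+(\lambda-1)(1+q)}$. With $c=\frac14$, this gives $T(A_\tau)\subset A_{(\tau+t)/2}\subsetneq A_t$. So the family is expanding, and Theorem C applies.

By Lemma 2, each point of $\Omega$ lies on at most one $\partial E_t$. The countability assertion therefore follows from the next proposition.

**Proposition 6.** *If $m=0$, the set $S$ in Proposition 5 is countable.*

*Proof.* By (F3), all cones in $\mathcal C_n$ are smooth away from the origin. We represent them by open sets. We claim that $C+v\subset D$ is impossible for $C,D\in\mathcal C_n$ and $|v|=1$.

If this inclusion holds, scaling gives $C+hv\subset D$ for all $h>0$, and hence $C\subset D$. We apply the classical rotation argument. Choose unit vectors $p\in\overline C$ and $q\notin D$ making the least possible angle $\alpha\ge0$. Let $R$ be the rotation by $\alpha$, in a plane containing $p$ and $q$, that takes $p$ to $q$.

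Then $RC\subset D$. This is clear if $\alpha=0$. If $\alpha>0$, every unit vector of the open set $C$ makes an angle greater than $\alpha$ with every unit vector outside $D$, while $R$ moves it by an angle at most $\alpha$.

Thus $q$ is a regular boundary point of both $RC$ and $D$. Subtracting their equations (F4) gives
$$\int_{D\setminus RC}|y-q|^{-n-s}\,dy=0,$$
so $D=RC$. Hence $|D\cap B_1|=|C\cap B_1|$, and $C\subset D$ forces $C=D$. But then $v\in L_C=\{0\}$ by Proposition 4. This proves the claim.

By the claim and (F1), there is $\delta>0$ such that $E+v\not\subset F$ whenever $|v|=1$ and both $E$ and $F$ are within distance $\delta$ of $\mathcal C_n$. By (F2), for each $x\in S$ there is $j\in\mathbb N$ such that $E^x_r$ is within distance $\delta$ of $\mathcal C_n$ for all $r\le1/j$. By (3), distinct points with the same $j$ are more than $1/j$ apart. Hence $S$ is countable. ∎
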